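# A short proof of analyticity for locally stable gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** He proved that the pressure of a locally stable hard-core gas is analytic for activities below $e^{1-2W(eA_\phi/\Delta_\phi)}\Delta_\phi^{-1}e^{-C}$. We give a short, self-contained proof. We write the Michelen–Perkins recursion as one equation $u=\lambda Te^{-u}$ in a Banach space, invert its linearization at the true real solution, and solve the equation at nearby complex activities. The same argument replaces $2W$ by $W$ in the threshold.

## 1. Introduction

### Setting

Let $\phi:\mathbb R^d\to(-\infty,\infty]$ be an even Borel function, with the inverse temperature absorbed into it. Put $\phi^\pm=\max(\pm\phi,0)$ and $U(x_1,\dots,x_n)=\sum_{i<j}\phi(x_i-x_j)$.

We assume that $\phi$ is *locally stable* with constant $C\ge0$: whenever $U(x_1,\dots,x_n)<\infty$, we have $\sum_i\phi(x_i-w)\ge -C$ for every $w$. Applying this to those $x_i$ with $\phi(x_i-w)<0$ gives

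$$
U(x_1,\dots,x_n)<\infty\quad\Longrightarrow\quad\sum_i\phi^-(x_i-w)\le C. \tag{1}
$$

Let $f=1-e^{-\phi}$ and $\hat f=1-e^{-|\phi|}$, so that $|f|=\hat f e^{\phi^-}$. Define

$$
C_\phi=\int|f|,\qquad A_\phi=\int_{\phi<0}|f|,\qquad \hat C=\int\hat f,\qquad \hat A=\int_{\phi<0}\hat f .
$$

We assume that $\phi$ is *tempered*, meaning $C_\phi<\infty$. For a bounded Borel set $\Lambda$ of positive volume, let

$$
Z_\Lambda(\lambda)=\sum_{n\ge0}\frac{\lambda^n}{n!}\int_{\Lambda^n}e^{-U(x)}\,dx,\qquad p_\Lambda(\lambda)=\frac{\log Z_\Lambda(\lambda)}{|\Lambda|}.
$$

Since $U\ge -Cn$, the function $Z_\Lambda$ is entire. The *pressure* is $p=\lim p_\Lambda$ as $\Lambda\uparrow\mathbb R^d$ in the sense of Fisher. As in [He], we take the existence of this limit as known. The closing remark shows that, in our range of activities, it also follows from the proof.

A *walk* is a sequence $\omega=(v_0,\dots,v_n)$ in $\mathbb R^d$. We write $\omega w$ for $(v_0,\dots,v_n,w)$, and set

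$$
J(\omega)=\{i<n:\ |v_n-v_i|<|v_{i+1}-v_i|\}.
$$

### Previous results

Suppose that $\phi$ is radial and has a hard core: $\phi(x)=\infty$ exactly when $|x|<R$. Call a walk *good* if there are no $i<j$ with $|v_j-v_i|<R\le|v_{i+1}-v_i|$. Put $\gamma(\omega)=\prod_{i\in J(\omega)}e^{-\phi(v_n-v_i)}$ for good walks and $\gamma(\omega)=0$ otherwise. This is the quantity $\vec\gamma_c(v_0,\dots,v_n,v_n)$ of [He]. With $v_0=0$, He defines

$$
V_k=\int\prod_{j=1}^k\gamma(v_0,\dots,v_{j-1})\,|f(v_j-v_{j-1})|\,dv_1\cdots dv_k,
\qquad
\Delta_\phi=\inf\{V_k^{1/k}:k\ge1,\ V_k\ge A_\phi^k\}.
$$

Then $A_\phi\le\Delta_\phi\le C_\phi$. Let $W$ be the Lambert function.

**Theorem A** ([He, Theorem 1.1]). *For a radial, locally stable, tempered potential with a hard core, the pressure is analytic for*

$$
0\le\lambda<e^{2-2W(eA_\phi/\Delta_\phi)}\,\Delta_\phi^{-1}e^{-(C+1)}.
$$

The classical bound of Penrose and Ruelle [Pe, Ru] is $C_\phi^{-1}e^{-(C+1)}$. Procacci and Yuhjtman [PY] obtained $\hat C^{-1}e^{-(B+1)}$, where $B\le C/2$ is the stability constant. At low temperature their bound can exceed both Theorem A and the bound proved here. For locally stable potentials of bounded range, Baguley, Göbel and Pappik [BGP] proved uniqueness of the Gibbs measure for $\lambda<\hat C^{-1}e^{-C}$.

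For repulsive potentials, Michelen and Perkins proved analyticity up to $e/C_\phi$ [MP1], and then replaced $C_\phi$ by a connective constant [MP2]. Theorem A extends their method. Recently, Göbel et al. [G+] proved analyticity up to a spectral threshold, which gives much better bounds for hard spheres. Their theorem assumes a repulsive, exponentially decaying potential. To my knowledge, He's is the only existing proof of Theorem A.

### What is new

The main contribution is a short proof of Theorem A. It gives a stronger statement, in which walks are weighted only by their self-repulsion. For $\omega=(v_0,\dots,v_n)$ with $n\ge1$, let

$$
\kappa(\omega)=\hat f(v_n-v_{n-1})\prod_{i\in J(\omega)}e^{-\phi^+(v_n-v_i)}.
$$

For any walk $\omega$, let $\hat V_0(\omega)=1$ and

$$
\hat V_k(\omega)=\int\prod_{j=1}^k\kappa(\omega w_1\cdots w_j)\,dw_1\cdots dw_k .
$$

Write $\hat V_k$ for the common value on one-point walks. Deleting initial points of a walk only removes factors at most $1$ from $\kappa$. Hence $\hat V_k(\omega)\le\hat V_k$, and therefore $\hat V_{k+l}\le\hat V_k\hat V_l$. By Fekete's lemma,

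$$
\hat\Delta:=\lim_k\hat V_k^{1/k}=\inf_k\hat V_k^{1/k}\le\hat C .
$$

For repulsive $\phi$, this is the connective constant of [MP2].

**Theorem 1.** *Let $\phi$ be even, locally stable and tempered. Let $\lambda\ge0$, put $z=e^C\lambda$, and suppose that*

$$
z\,e^{z\hat A}\,\hat\Delta<e. \tag{2}
$$

*Then there is a complex disc centred at $\lambda$, independent of $\Lambda$, on which $Z_\Lambda$ has no zeros and $|Z_\Lambda'/Z_\Lambda|\le e^{C+1}|\Lambda|$. The pressure is analytic at $\lambda$.*

**Corollary 2.** *Theorem A holds, even with $2W$ replaced by $W$.*

*Proof.* We compare the integrands of $\hat V_k$ and $V_k$. If $(v_0,\dots,v_k)$ is not good, take $i<j$ with $|v_j-v_i|<R\le|v_{i+1}-v_i|$. Then $\kappa(v_0,\dots,v_j)=0$, so the integrand of $\hat V_k$ vanishes. If the walk is good, so are its initial segments, and we compare factor by factor using $\hat f\le|f|$ and $e^{-\phi^+}\le\min(1,e^{-\phi})$. Thus $\hat V_k\le V_k$ for all $k$, and $\hat\Delta\le\Delta_\phi$. Also $\hat A\le A_\phi$.

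Put $\sigma=W(eA_\phi/\Delta_\phi)\ge0$, so that $\sigma=A_\phi e^{1-\sigma}/\Delta_\phi$. If $z<e^{1-\sigma}/\Delta_\phi$, then $z\hat A\le\sigma$, and so $ze^{z\hat A}\hat\Delta\le ze^\sigma\Delta_\phi<e$. This is (2). ∎

The improvement is strict whenever $A_\phi>0$. Condition (2) also covers the range $\lambda<\hat C^{-1}e^{-C}$ of [BGP].

### Why the proof is shorter

The proof in [He] controls the nonlinear recursion for all boundary data in a complex domain. This requires:

- finite-depth tree recursions with boundary conditions;
- a self-map condition and an optimization problem;
- a shifted square-root change of variables on carefully chosen complex neighbourhoods;
- a continuity argument that carries zero-freeness from activity $0$ for a whole family of partition functions.

We need none of these. We use the recursion only at real activities, where all partition functions are at least $1$, and we estimate only its derivative at the true solution. The identity theorem then gives zero-freeness. We also switch on the repulsion of a particle before its attraction, so that a single inequality (Lemma 4) controls the attraction.

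Several ingredients are borrowed. Lemma 3 is the identity of [MP1], inspired by Weitz [We], with a different order of switching. The Cauchy–Schwarz step is a linearized form of the one in [MP2], which follows [SSŠY]. The idea of applying local stability to the points pinned by the recursion is He's. The function $\hat f$ comes from [PY] and is combined with local stability in [BGP]. For passages from real contraction to zero-freeness on graphs, see [PR, SS].

## 2. Proof of Theorem 1

Fix $\Lambda$. Condition (2) is not used until Step 3, so in Steps 1 and 2 the activity $\lambda\ge0$ is arbitrary.

A *weight* is a bounded Borel function $a\ge0$ that vanishes outside $\Lambda$. Put

$$
Z(a)=\sum_{n\ge0}\frac{\lambda^n}{n!}\int e^{-U(x)}\prod_{i=1}^na(x_i)\,dx\ \ge 1,
\qquad
r(a,w)=\frac{Z(ae^{-\phi(\cdot-w)})}{Z(a)}.
$$

By (1), $0<r\le e^C$. Termwise differentiation gives

$$
\partial_\lambda\log Z(a)=\int a(w)\,r(a,w)\,dw\ \in\ \big[0,\ e^C|\Lambda|\,\|a\|_\infty\big]. \tag{3}
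$$

### Step 1. The recursion

We switch on the value $\phi(x)$ at time

$$
\tau(x)=\tanh|x|+\mathbf 1_{\{\phi(x)<0\}}\in[0,2).
$$

That is, let $\phi_t=\phi$ on $\{\tau<t\}$ and $\phi_t=0$ elsewhere. Then $\phi_0=0$, $\phi_1=\phi^+$ and $\phi_2=\phi$. By polar coordinates, preimages of null sets under $\tau$ are null.

**Lemma 3.** *Let $a$ be a weight, let $v\in\mathbb R^d$, and put $a_t=ae^{-\phi_t(\cdot-v)}$. For $0\le t\le2$,*

$$
\log\frac{Z(a)}{Z(a_t)}=\lambda\int_{\tau(w-v)<t}f(w-v)\,a(w)\,r(a_{\tau(w-v)},w)\,dw .
$$

*Proof.* Translate so that $v=0$. For almost every $(x_1,\dots,x_n)$ the times $\tau(x_i)$ are distinct. Changing one factor at a time, in order of these times, gives

$$
\prod_ia(x_i)-\prod_ia_t(x_i)=\sum_{i:\ \tau(x_i)<t}f(x_i)\,a(x_i)\prod_{j\ne i}a_{\tau(x_i)}(x_j).
$$

Multiply by $\lambda^ne^{-U}/n!$, integrate, and sum over $n$. Everything converges absolutely, and symmetry gives

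$$
Z(a)-Z(a_t)=\lambda\int_{\tau(w)<t}f(w)\,a(w)\,Z\big(a_{\tau(w)}e^{-\phi(\cdot-w)}\big)\,dw=\int_0^tZ(a_s)\,\nu(s)\,ds .
$$

Here $\nu$ is the density of the image under $\tau$ of the finite signed measure $\lambda f(w)a(w)r(a_{\tau(w)},w)\,dw$. So $t\mapsto\log Z(a_t)$ is absolutely continuous, with derivative $-\nu(t)$ almost everywhere. Integrating proves the lemma. ∎

Iterating this identity produces weights indexed by walks. For $\omega=(v_0,\dots,v_n)$, put

$$
a_\omega(x)=\mathbf 1_\Lambda(x)\prod_{i<n}e^{-\phi_{t_i}(x-v_i)},\qquad t_i=\tau(v_{i+1}-v_i). \tag{4}
$$

Let $\Omega$ be the set of walks, of any length $n\ge0$, with $v_0\in\Lambda$ and $a_{(v_0,\dots,v_{j-1})}(v_j)>0$ for $1\le j\le n$. From now on $v$ denotes the last point of $\omega$, and integrals over $w$ are restricted to $\omega w\in\Omega$, that is, to $a_\omega(w)>0$. For $\omega\in\Omega$, define

$$
u(\omega)=\log\frac{Z(a_\omega)}{Z(a_\omega e^{-\phi(\cdot-v)})},
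\qquad
P(\omega)=\log\frac{Z(a_\omega)}{Z(a_\omega e^{-\phi^+(\cdot-v)})}\ \ge0,
$$

$$
Th(\omega)=\int f(w-v)\,a_\omega(w)\,h(\omega w)\,dw,
\qquad
q(\omega w)=|f(w-v)|\,a_\omega(w)\,e^{-u(\omega w)}.
$$

Since $e^{-u(\omega w)}=r(a_{\omega w},w)$, Lemma 3 with $t=2$ and with $t=1$ says that

$$
u=\lambda\,Te^{-u},\qquad\qquad P(\omega)=\lambda\int_{\phi(w-v)\ge0}q(\omega w)\,dw. \tag{5}
$$

### Step 2. Local stability

**Lemma 4.** *If $\omega w\in\Omega$, then $a_\omega(w)\le e^C$ and*

$$
q(\omega w)\le e^{C}\,\kappa(\omega w)\,e^{-P(\omega w)} .
$$

*Proof.* Write $\omega w=(v_0,\dots,v_{n+1})$. Let

$$
I=\{i\le n:\ \phi(v_{i+1}-v_i)<0\}=\{i\le n:\ t_i\ge1\},\qquad E=\sum_{i\in I}\phi^-(w-v_i).
$$

Consider the $i$-th factor of $a_\omega(w)$ in (4). It is at most $e^{\phi^-(w-v_i)}$, and it is at most $1$ if $i\notin I$. If $i\in J(\omega w)$ and $\phi(w-v_i)>0$, then $\tau(w-v_i)<t_i$, so the factor equals $e^{-\phi^+(w-v_i)}$. Also $|f(w-v_n)|=\hat f(w-v_n)e^{\phi^-(w-v_n)}$, and this last exponential is $1$ unless $n\in I$. Therefore

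$$
a_\omega(w)\le e^E,\qquad |f(w-v)|\,a_\omega(w)\le\kappa(\omega w)\,e^E. \tag{6}
$$

Now let $x_1,\dots,x_m$ be a configuration that contributes to $Z(a_{\omega w})$, so that $U(x)<\infty$ and every $a_{\omega w}(x_j)>0$. Let $i\in I$. Since $t_i\ge1$, the $i$-th factor in (4) vanishes wherever $\phi(\cdot-v_i)=\infty$. Hence $v_i$ has finite interaction with every $x_j$ and, by the definition of $\Omega$, with every $v_j$ for $j\ge i+2$. Its interaction with $v_{i+1}$ is negative, hence finite too.

So the points $x_j$ and the points $v_i$ with $i\in I$ together have finite energy, and (1) gives

$$
E+\sum_j\phi^-(x_j-w)\le C .
$$

The case $m=0$ gives $E\le C$. Comparing integrands gives

$$
e^E\,Z(a_{\omega w}e^{-\phi(\cdot-w)})\le e^C\,Z(a_{\omega w}e^{-\phi^+(\cdot-w)}),
$$

that is, $e^{E-u(\omega w)}\le e^{C-P(\omega w)}$. Both claims now follow from (6). ∎

### Step 3. The linearization is invertible

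Let $\mathcal B$ be the Banach algebra of bounded Borel functions $\Omega\to\mathbb C$ with the supremum norm. By Fubini's theorem and Lemma 4, $T$ is a bounded operator on $\mathcal B$. The function $u$ is Borel and $0<e^{-u}\le e^C$, so (5) shows that $u\in\mathcal B$. Define

$$
Lh=T(e^{-u}h).
$$

**Lemma 5.** *If (2) holds, there is $M\in(0,\infty)$, independent of $\Lambda$, such that $\sum_{k\ge0}\lambda^k\|L^{k+1}\|\le M$.*

*Proof.* The kernel of $L$ has absolute value $q$. So $\lambda^k\|L^{k+1}\|\le\|h_k\|_\infty$, where

$$
h_0(\omega)=S(\omega):=\int q(\omega w)\,dw,\qquad h_{k+1}(\omega)=\lambda\int q(\omega w)\,h_k(\omega w)\,dw .
$$

Lemma 4 gives $q(\omega w)\le e^C\hat f(w-v)$, so $S\le e^C\hat C$. Using this bound only where $\phi(w-v)<0$, and (5) elsewhere, gives $\lambda S\le P+z\hat A$. Since $se^{-s}\le e^{-1}$, we obtain $\lambda Se^{-P}\le e^{z\hat A-1}$. By Lemma 4 again,

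$$
\lambda^2\,q(\omega w)\,S(\omega w)\le\theta\,\kappa(\omega w),\qquad\text{where }\theta=ze^{z\hat A-1}. \tag{7}
$$

We claim that

$$
h_k(\omega)^2\le e^C\hat C\,\theta^k\,S(\omega)\,\hat V_k(\omega).
$$

For $k=0$ this follows from $S\le e^C\hat C$. Given the claim for $k$, Cauchy–Schwarz and (7) yield

$$
\begin{aligned}
h_{k+1}(\omega)^2&\le S(\omega)\int\lambda^2q(\omega w)\,h_k(\omega w)^2\,dw\\
&\le e^C\hat C\,\theta^{k+1}S(\omega)\int\kappa(\omega w)\,\hat V_k(\omega w)\,dw\\
&\le e^C\hat C\,\theta^{k+1}S(\omega)\,\hat V_{k+1}(\omega).
\end{aligned}
$$

Hence $\|h_k\|_\infty\le e^C\hat C\,(\theta^k\hat V_k)^{1/2}$. These bounds do not depend on $\Lambda$. They are summable because (2) says that $\theta\hat\Delta<1$. ∎

By the Neumann series, $1+\lambda L$ is invertible, and $G=(1+\lambda L)^{-1}L$ has norm at most $M$.

### Step 4. Complex activities

This step is the usual proof of the implicit function theorem, with constants independent of $\Lambda$.

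Fix $\lambda$ satisfying (2), and let $u$, $L$ and $G$ refer to this activity. Write $u_\mu$ for the function $u$ at another activity $\mu\ge0$. Neither $\Omega$ nor $T$ depends on the activity, so by (5) the difference $y=u_\mu-u$ satisfies $y=L(\mu e^{-y}-\lambda)$. Adding $\lambda Ly$ to both sides and inverting $1+\lambda L$ gives

$$
y=\Phi_\mu(y),\qquad\text{where }\ \Phi_\zeta(y)=G\,(\zeta e^{-y}-\lambda+\lambda y). \tag{8}
$$

The scalar function $s\mapsto\zeta e^{-s}-\lambda+\lambda s$ has derivative $\lambda-\zeta e^{-s}$, which vanishes at $(\zeta,s)=(\lambda,0)$. Choose $\delta\in(0,1]$ and $\varepsilon\in(0,\delta/(2M)]$, depending only on $\lambda$ and $M$, such that

$$
|\lambda-\zeta e^{-s}|\le\frac1{2M}\qquad\text{for all complex }|s|\le\delta\text{ and }\zeta\in D:=\{|\zeta-\lambda|<\varepsilon\}.
$$

For $\zeta\in D$, the map $\Phi_\zeta$ is then $\frac12$-Lipschitz on the ball $\{\|y\|\le\delta\}$ of $\mathcal B$, and $\|\Phi_\zeta(0)\|\le M\varepsilon\le\delta/2$. So it maps the ball into itself and has a unique fixed point $y_\zeta$ there. The map $\zeta\mapsto y_\zeta$ is holomorphic on $D$, being the uniform limit of the holomorphic maps $\zeta\mapsto\Phi_\zeta^n(0)$.

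By Lemma 4, the two weights in the definition of $u(\omega)$ are at most $e^{2C}$. So (3) gives $\|u_\mu-u\|\le e^{3C}|\Lambda|\,|\mu-\lambda|$. By (8) and uniqueness of the fixed point, $u_\mu-u=y_\mu$ for all $\mu$ in some interval $[\lambda,\lambda+\eta)$, where $\eta>0$ may depend on $\Lambda$. On this interval, (3) with $a=\mathbf 1_\Lambda$ reads

$$
Z_\Lambda'(\zeta)=H(\zeta)\,Z_\Lambda(\zeta),\qquad H(\zeta):=\int_\Lambda e^{-u(v)-y_\zeta(v)}\,dv,
$$

where $v$ is viewed as a one-point walk. Both sides are holomorphic on $D$, so the equation holds on all of $D$ by the identity theorem. Consequently

$$
Z_\Lambda(\zeta)=Z_\Lambda(\lambda)\exp\int_\lambda^\zeta H\ne0
\qquad\text{and}\qquad
|H(\zeta)|\le e^{C+1}|\Lambda|\qquad(\zeta\in D).
$$

This is the first assertion of Theorem 1.

It follows that every $p_\Lambda$ extends holomorphically to $D$. Since $0\le p_\Lambda(\lambda)\le e^C\lambda$ by (3), we have $|p_\Lambda|\le e^C\lambda+e^{C+1}\varepsilon$ on $D$. Vitali's theorem states that a uniformly bounded sequence of holomorphic functions on a domain, convergent on a set with an accumulation point in the domain, converges locally uniformly to a holomorphic function. Since $p_\Lambda\to p$ on $D\cap[0,\infty)$, the pressure is analytic at $\lambda$. ∎

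**Remark (existence of the limit).** By Mayer's formula, the $n$-th Taylor coefficient of $p_\Lambda$ at $0$ is

$$
\frac1{n!\,|\Lambda|}\sum_\Gamma\int_{\Lambda^n}\prod_{ij\in\Gamma}\big(-f(x_i-x_j)\big)\,dx,
$$

where $\Gamma$ runs over the connected graphs on $\{1,\dots,n\}$. The function $f$ is bounded and integrable, and along Fisher sequences $|\Lambda\cap(\Lambda+x)|/|\Lambda|\to1$ for each $x$. So each coefficient converges by dominated convergence. The uniform bound above then makes $p_\Lambda$ converge on the disc centred at $0$. The activities satisfying (2) form an interval, and Vitali's theorem carries the convergence along a finite chain of overlapping discs to the disc around any of them.
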